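\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\title{Deep Inelastic Scattering in General AdS/QCD Backgrounds\\ to All Orders in $1/q^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the complete large $q^2$ expansion of the supergravity structure functions in asymptotically AdS models with an arbitrary confining infrared region. The leading term is universal, and the power corrections are in one to one correspondence with the near boundary coefficients of the wave equations. We also obtain the D3-D7 structure functions in closed form. Contrary to an earlier conclusion, the flavour and bulk currents have the same Bjorken limit.
\end{abstract}

\section{Introduction}

AdS/QCD models describe hadrons by breaking the conformal invariance of the AdS/CFT correspondence \cite{AdSCFT} in the infrared. This can be done with a hard wall, with a dilaton acting as a soft wall \cite{KKSS}, or with massive flavours on D7 branes \cite{D3D7}. Each choice gives a different spectrum, so one would like to know which predictions depend on it.

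Polchinski and Strassler calculated deep inelastic scattering (DIS) in the hard wall model \cite{PS}. Arguing that the interaction takes place in the conformal region, they found $F_2\propto q^{2-2\Delta}x^{\Delta+1}(1-x)^{\Delta-2}$ for a scalar hadron of dimension $\Delta$. Ballon Bayona, Boschi-Filho and Braga found the same leading term in the soft wall model \cite{SW}. For the D3-D7 model with a bulk current they reached an integral that they left unevaluated, and recovered the hard wall behaviour near $x=1$ and, numerically, at intermediate $x$. For the flavour current they reported a different dependence on $x$ \cite{BBB}. These results are collected in \cite{Review}.

Later, Koile, Macaluso and Schvellinger treated several flavour brane models, keeping only the asymptotic form of the metric \cite{KMS}. Deformed AdS and Einstein-dilaton backgrounds have been studied numerically, or by truncating the potential to a solvable one \cite{Deformed,ED,CB}. For a fixed final state, the leading large $q^2$ behaviour of form factors is known in many models \cite{HYS,GR,Vector}. This does not settle the Bjorken limit, where the final mass grows with $q$. As far as we know, there is no controlled derivation of that limit for a general background, and no general calculation of its corrections.

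In this article we supply both. Under the assumptions listed in section 2, we show the following.
\begin{itemize}
\item The transition form factors have an expansion to all orders in $1/q^2$, uniform over the whole tower of final states, eq.~(\ref{FF}).
\item $F_2$ has an expansion to all orders, eq.~(\ref{F2all}). Its coefficients are rational functions of $x$ given by a finite algebraic recursion.
\item Two models agree through a given order if and only if they share the dimension, the normalization and three near boundary coefficients per order.
\item The D3-D7 structure functions have closed forms for all $q^2$ and all final states, eqs.~(\ref{IA}) and (\ref{IB}). The four cases of \cite{Review} all agree at leading order and all differ at the next.
\item For spin one half, the first correction to $F_2=2F_1$ depends only on the mass and twist of the target, eq.~(\ref{CG}).
\end{itemize}

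We work at tree level in supergravity with minimal coupling, which describes large $N_c$ and $x\gg(g_sN_c)^{-1/2}$ \cite{PS}. The final states then belong to the tower of the target. We do not treat the final states of higher dimension also considered in \cite{Review}, nor backgrounds that approach AdS only logarithmically. The expansions are asymptotic, and we make no claim that they converge.

\section{Deep Inelastic Scattering in asymptotically AdS models}

We use the conventions of \cite{Review}. A photon of momentum $q$ strikes a hadron of momentum $P$, mass $M$ and charge ${\cal Q}$. We set $x=-q^2/2P\cdot q$ and $y=(1-x)/x$. A final state of mass $M_n$ is produced at
\begin{equation}
y_n=\frac{\omega_n}{q^2}\,,\qquad x_n=\frac1{1+y_n}\,,\qquad \omega_n=M_n^2-M^2 .
\end{equation}
The radial coordinate ranges over $0<z<z_*\le\infty$, and $\nu=\Delta-2\ge0$ need not be an integer. We make three assumptions.

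(i) The scalar hadrons are the normalized eigenfunctions, $Hf_n=M_n^2f_n$, of
\begin{equation}
H=H_0+U(z)\,,\qquad H_0=-\partial_z^2-\frac{2\nu+1}{z}\,\partial_z\,,
\end{equation}
with measure $z^{2\nu+1}dz$. They are regular at the boundary, where $f_n(0)=c_n>0$. The infrared potential and boundary condition are arbitrary, provided $H$ is self-adjoint with discrete spectrum bounded below. The target is any one of these states, $n=i$.

(ii) The photon profile $V(q,z)$ is non-negative and non-increasing in $z$. Near the boundary it obeys
\begin{equation}
V''-\Big(\frac1z+B'(z)\Big)V'=q^2\big(1+G(z)\big)V\,,\qquad V(q,0)=1 .
\label{photon}
\end{equation}
The monotonicity is automatic if (\ref{photon}) holds everywhere with $G\ge-1$ and $e^{-B}VV'/z$ vanishes at $z_*$, because this last quantity is then non-decreasing.

(iii) Near $z=0$ the functions $U,B,G$ are smooth in $z^2$, with Taylor series
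\begin{equation}
U-M^2\sim\sum_{k\ge1}u_kz^{2k-2},\qquad B\sim\sum_{k\ge1}b_kz^{2k},\qquad G\sim\sum_{k\ge1}g_kz^{2k}.
\end{equation}
This assumption will be weakened below for the leading term.

A metric $e^{2{\cal A}(z)}(dz^2+dx_{1,3}^2)$ with dilaton $\varphi$ is brought to this form by writing the scalar field as $e^{(\varphi-3{\cal A})/2}z^{\nu+1/2}f$. Then $B=\varphi-{\cal A}-\ln z+{\rm const}$ and $G=0$. A non-zero $G$ arises when the photon and the hadron see different metrics.

The supergravity prescription \cite{PS,Review} gives
\begin{equation}
\langle P+q,n|J^\mu(0)|P,i\rangle=2{\cal Q}\Big(P^\mu+\frac{q^\mu}{2x}\Big){\cal F}_n\,,\qquad
{\cal F}_n=\int_0^{z_*}V f_if_n\,z^{2\nu+1}dz ,
\label{overlap}
\end{equation}
and therefore
\begin{equation}
F_1=0\,,\qquad F_2=\frac{8\pi^3{\cal Q}^2}{x}\sum_n{\cal F}_n^2\,\delta(y-y_n).
\label{F2def}
\end{equation}
Since $F_2$ is a sum of narrow resonances, an expansion of $F_2$ means an expansion of $\int F_2\,h\,dx$ for every smooth $h$ with compact support in $0<x<1$. We denote this by $\simeq$. No assumption on the level spacing is needed.

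\subsection{DIS in a general background}

Fix a small $z_0$ such that (\ref{photon}) and (iii) hold up to $2z_0$, with $|G|\le1/4$ there. Below, $N\ge1$ is any integer and $q$ is large. Constants $C$, and those implied by $O(\cdot)$, may depend on $N$, the model and the target, but not on $q$ or $n$.

\bigskip
\noindent{\bf Hadronic modes}

The regular solution of $H_0j=\omega j$ is $j={}_0F_1(;\nu+1;-\omega z^2/4)$. It also satisfies an equation in $\omega$, a classical example of bispectrality \cite{DG}:
\begin{equation}
z^2j=Zj\,,\qquad Z=-4\big(\omega\,\partial_\omega^2+(\nu+1)\partial_\omega\big).
\end{equation}
We use this to build a Bessel expansion, of the general type studied in \cite{Olver}, that is uniform in $\omega$. Define differential operators in $\omega$ by $\Omega_0=1$ and
\begin{equation}
[\Omega_k,\omega]=-\sum_{r=1}^k u_r\,\Omega_{k-r}Z^{r-1},\qquad \Omega_k1=0\qquad(k\ge1).
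\label{Omega}
\end{equation}
Since $[\omega^p\partial_\omega^{l},\omega]=l\,\omega^p\partial_\omega^{l-1}$, induction shows that $\Omega_k$ is a unique combination of $\omega^p\partial_\omega^{p+k}$ with $0\le p\le k-1$. For example, $\Omega_1=-u_1\partial_\omega$. By construction,
\begin{equation}
(H_0-\omega)\,\Omega_kj=[\Omega_k,\omega]\,j=-\sum_{r=1}^k u_rz^{2r-2}\,\Omega_{k-r}j .
\label{Omegaj}
\end{equation}
With $t=\sqrt\omega z$, the function $\omega^p\partial_\omega^{p+k}j$ is a constant times $z^{2k}t^{p-k-\nu}J_{\nu+p+k}(t)$. Hence $|\Omega_kj|\le Cz^{2k}$ for all $\omega\ge0$. The same bound holds on $z\le z_0$ for the finitely many negative $\omega_n$.

Let $E=f_n/c_n-\sum_{k<N}\Omega_kj$, evaluated at $\omega=\omega_n$. It is regular and vanishes at $z=0$, so (\ref{Omegaj}) gives
\begin{equation}
E(z)=\int_0^zS(z,z')\Big[(U-M^2)E+O(z'^{\,2N-2})\Big]dz' .
\label{Volterra}
\end{equation}
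Here $S$ solves $(H_0-\omega)S=0$ with $S=0$ and $\partial_zS=1$ at $z=z'$. For $\omega\ge0$ we have $|S|\le z'\ln(z/z')$. Indeed, up to the first maximum of $S$ the product $z^{2\nu+1}\partial_zS$ does not increase, so $\partial_zS\le z'/z$. Afterwards $|S|$ cannot exceed that maximum, because $(\partial_zS)^2+\omega S^2$ does not increase. For negative $\omega_n$ we move the term $\omega_nE$ into the bracket and use the $\omega=0$ kernel.

For small $z_0$, eq.~(\ref{Volterra}) now gives $\sup_{[0,z]}|E|\le\frac12\sup_{[0,z]}|E|+Cz^{2N}$. Therefore
\begin{equation}
f_n(z)=c_n\Big[\sum_{k<N}\Omega_kj\,\big|_{\omega=\omega_n}+O(z^{2N})\Big],\qquad z\le z_0 .
\label{modes}
\end{equation}
For the target this is the Taylor expansion $f_i\sim c_i\sum_k\phi_kz^{2k}$, with $\phi_0=1$ and $4k(k+\nu)\phi_k=\sum_{r=1}^ku_r\phi_{k-r}$.

\bigskip
\noindent{\bf The photon}

Set $\zeta=qz$ and, for integer $m\ge1$,
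\begin{equation}
e_m(\zeta)=\frac{2(\zeta/2)^mK_m(\zeta)}{\Gamma(m)}=\frac1{\Gamma(m)}\int_0^\infty t^{m-1}e^{-t-\zeta^2/4t}\,dt ,
\label{em}
\end{equation}
so that $e_m(0)=1$. With ${\cal D}=\partial_\zeta^2-\zeta^{-1}\partial_\zeta-1$, the Bessel recurrences read
\begin{equation}
\begin{aligned}
&{\cal D}e_1=0\,,&&{\cal D}e_{m+1}=-e_m\,,\\
&\zeta e_m'=2m(e_m-e_{m+1})\,,\qquad&&\zeta^2e_m=4m(m+1)(e_{m+2}-e_{m+1}).
\end{aligned}
\label{rules}
\end{equation}
Eq.~(\ref{photon}) is formally solved by $\sum_kq^{-2k}v_k(\zeta)$, where $v_0=e_1$ and
\begin{equation}
{\cal D}v_k=\sum_{r=1}^k\big(2r\,b_r\,\zeta^{2r-1}v_{k-r}'+g_r\,\zeta^{2r}v_{k-r}\big).
\label{vk}
\end{equation}
By (\ref{rules}), the right side is a finite combination of the $e_m$ whose coefficients add up to zero. Replacing each $e_m$ by $-e_{m+1}$ gives a solution with $v_k(0)=0$. The first is $v_1=4b_1(e_3-e_2)+8g_1(e_3-e_4)$.

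To control the error we first show that the photon does not reach the infrared. The function $p=-V'/V\ge0$ obeys $p'=p^2+(1/z+B')p-q^2(1+G)$. Suppose $p<q/2$ at a point of $[z_0/2,z_0]$. From there on $p'\le-q^2/4$, so $p$ would turn negative within a distance $2/q$, which is impossible. Hence $p\ge q/2$ on that interval, and
\begin{equation}
0\le V(q,z)\le e^{-qz_0/4}\qquad(z\ge z_0).
\label{IR}
\end{equation}

Now let $\tilde E=V-\sum_{k<N}q^{-2k}v_k$, ${\cal D}_q={\cal D}-q^{-1}B'\partial_\zeta-G$ and $\beta(\zeta)=e_1(\zeta/2)$. Each $v_k$ decays as a power times $e^{-\zeta}$, so $|{\cal D}_q\tilde E|\le Cq^{-2N}\beta$ on $0<\zeta\le qz_0$. From ${\cal D}\beta=-\frac34\beta$ and $|\beta'|\le\beta/2$ we get ${\cal D}_q\beta\le-\beta/4$. Also ${\cal D}_q1<0$ and $\tilde E(0)=0$. The maximum principle then gives $|\tilde E|\le4Cq^{-2N}\beta+|\tilde E(qz_0)|$. With (\ref{IR}) we conclude that
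\begin{equation}
V=\sum_{k<N}q^{-2k}v_k(\zeta)+O\big(q^{-2N}e^{-\zeta/8}\big),\qquad z\le z_0 .
\label{Vexp}
\end{equation}

\bigskip
\noindent{\bf Transition form factors}

Let $r_n$ be the part of the integral (\ref{overlap}) coming from $z>z_0$. Parseval's identity and (\ref{IR}) give $\sum_nr_n^2\le e^{-qz_0/2}$. In the remaining part we insert (\ref{modes}) and (\ref{Vexp}) and rescale $(z,\omega)\to(\zeta,y)$, under which $\Omega_k$ acquires a factor $q^{-2k}$. The error in the integrand is at most $q^{-2N}e^{-\zeta/8}$ times a fixed polynomial in $\zeta$. The terms kept can be integrated up to $\zeta=\infty$ at an exponentially small cost.

Only the Hankel transform $\hat v(y)=\int_0^\infty v\,j\,\zeta^{2\nu+1}d\zeta$ of the $e_m$ is needed. The transform of $e^{-\zeta^2/4t}$ is $\frac12\Gamma(\nu+1)(4t)^{\nu+1}e^{-yt}$, so (\ref{em}) gives
\begin{equation}
\hat e_m=\kappa_\Delta\,x^\Delta\,\frac{(\Delta)_{m-1}}{(m-1)!}\,x^{m-1},\qquad
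\kappa_\Delta=2^{2\Delta-3}\,\Gamma(\Delta-1)\Gamma(\Delta),
\label{hat}
\end{equation}
where $(\Delta)_m=\Gamma(\Delta+m)/\Gamma(\Delta)$. We obtain, uniformly in $n$,
\begin{equation}
{\cal F}_n=\frac{\kappa_\Delta\,c_i\,c_n}{q^{2\Delta-2}}\Big[x_n^\Delta\sum_{k<N}\frac{A_k(x_n)}{q^{2k}}+O(q^{-2N})\Big]+r_n\,,
\label{FF}
\end{equation}
where
\begin{equation}
\kappa_\Delta\,x^\Delta A_k(x)=\sum_{l+r+t=k}\phi_r\,\Omega_l\,\widehat{\zeta^{2r}v_t}\,.
\label{Ak}
\end{equation}
The $A_k$ are polynomials, because $y^p\partial_y^{p+l}x^\alpha=(-1)^{p+l}(\alpha)_{p+l}(1-x)^px^{\alpha+l}$. The first two are $A_0=1$ and
\begin{equation}
A_1=\Delta x\Big\{\frac{u_1}{\Delta-1}\big[(\Delta+1)x+\Delta-3\big]+2b_1\big[(\Delta+1)x-2\big]
+\frac{4g_1}3(\Delta+1)x\big[3-(\Delta+2)x\big]\Big\}.
\label{A1}
\end{equation}
Eq.~(\ref{FF}) involves no averaging. It covers the elastic peak, the low resonances and the Bjorken region at once.

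\bigskip
\noindent{\bf Sum over final states}

It remains to expand the measure $d\rho_q=q^{-2\nu-2}\sum_nc_n^2\,\delta(y-y_n)\,dy$. Its leading behaviour is a known result of spectral theory \cite{KT}. We need all orders, and obtain them from completeness.

By (\ref{modes}) there is an $\eta>0$ such that, for large $\omega$, $f_n\ge c_n/2$ whenever $\omega_n\le\omega$ and $z\le\eta/\sqrt\omega$. Bessel's inequality for the indicator function of this interval gives
\begin{equation}
\int_{y\le Y}d\rho_q\le CY^{\nu+1}\qquad(Y\ge1).
\label{apriori}
\end{equation}

The inverse Hankel transform is $\check h(\zeta)=\int_0^\infty h\,j\,\rho_0\,dy$, with $\rho_0=(\Delta-1)y^\nu/\kappa_\Delta$. Take smooth $h_1,h_2$ with compact support in $y>0$, and $h_2=1$ near the support of $h_1$. The functions $\check h_s$, $s=1,2$, decrease faster than any power. Let $\chi(z)$ be a smooth cut off, equal to one near $z=0$ and to zero beyond $z_0$. Write the component of $\chi(z)\check h_s(qz)$ along $f_n$ as $c_nq^{-2\nu-2}T_s(y_n)$. Eq.~(\ref{modes}) gives
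\begin{equation}
T_s(y_n)=\sum_{k<N}q^{-2k}\,\Omega_kh_s(y_n)+O(q^{-2N}).
\end{equation}
This also holds for the finitely many $y_n<0$, where the sum is zero. For these we Taylor expand $f_n$ in $z^2$ and use that all moments $\int\check h_s\,\zeta^{2\nu+1+2r}d\zeta$ vanish, since $h_s=0$ near $y=0$.

Parseval's identity, for $H$ and for the Hankel transform, gives $\int T_1T_2\,d\rho_q=\int h_1\rho_0\,dy$ up to terms smaller than any power of $1/q$. The expectation value of $(H-M^2)/q^2$ in $\chi\check h_s$ gives $\int y\,T_s^2\,d\rho_q\le C$, so the region $y>Y$ contributes at most $C/Y$. In the region $y\le Y$ we use (\ref{apriori}), and the fact that $\Omega_kh_2=0$ on the support of $h_1$ for $k\ge1$. The result is
\begin{equation}
\sum_{k<N}q^{-2k}\int\Omega_kh_1\,d\rho_q=\int h_1\rho_0\,dy+O\big(q^{-2N}Y^{\nu+1}+Y^{-1}\big).
\label{complete}
\end{equation}
Given any $N'$, the choice $Y=q^{2N'}$, $N\ge(\nu+2)N'$ makes the error $O(q^{-2N'})$.

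Let $\sum_kq^{-2k}\Theta_k$ be the formal inverse of $\sum_kq^{-2k}\Omega_k$. Apply (\ref{complete}) to $h_1=\Theta_kh$, multiply by $q^{-2k}$ and sum over $k<N'$. This gives
\[
\int h\,d\rho_q=\sum_{k<N'}q^{-2k}\int(\Theta_kh)\,\rho_0\,dy+O(q^{-2N'}).
\]
Each $\Theta_k$ is a combination of $y^p\partial_y^{p+k}$, so its transpose maps $y^\nu$ to $d_k\,y^{\nu-k}$ for a constant $d_k$. Thus
\begin{equation}
d\rho_q\simeq\rho_0(y)\sum_{k\ge0}\frac{d_k}{(q^2y)^k}\,dy\,,\qquad d_0=1,\quad d_1=-\nu u_1 .
\label{rho}
\end{equation}
In particular, the compensation between level spacings and matrix elements noticed in \cite{SW} is a consequence of completeness, and occurs for every spectrum.

\bigskip
\noindent{\bf Structure functions}

We insert (\ref{FF}) and (\ref{rho}) in (\ref{F2def}). The terms containing $r_n$ are exponentially small, by (\ref{apriori}) and the Cauchy-Schwarz inequality. This gives our main result:
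\begin{equation}
F_2\simeq F_2^{(0)}\sum_{k\ge0}\frac{R_k(x)}{q^{2k}}\,,\qquad
F_2^{(0)}=4\pi^3{\cal Q}^2c_i^2\,\Gamma^2(\Delta)\Big(\frac4{q^2}\Big)^{\Delta-1}x^{\Delta+1}(1-x)^{\Delta-2},
\label{F2all}
\end{equation}
\begin{equation}
R_k=\sum_{l+r+t=k}A_lA_r\,d_t\Big(\frac x{1-x}\Big)^t,\qquad R_0=1,\qquad R_1=2A_1-(\Delta-2)\,u_1\frac{x}{1-x}\,.
\label{Rk}
\end{equation}
Keeping $k<N$ leaves an error $O(q^{2-2\Delta-2N})$. To all orders, the infrared region enters through only two numbers, $c_i$ and $M$.

\bigskip
\noindent{\bf Recovering the background}

The leading term fixes $\Delta$ and ${\cal Q}^2c_i^2$. By dimensional analysis, $R_k$ is the sum of a function of the coefficients of index less than $k$ and of
\begin{equation}
2\big(u_kA_k^u+b_kA_k^b+g_kA_k^g\big)+{\rm const}\times u_k\Big(\frac x{1-x}\Big)^k ,
\label{linear}
\end{equation}
where the polynomials $A^{u,b,g}_k$ depend only on $\Delta$. We show that (\ref{linear}) determines $u_k$, $b_k$ and $g_k$.

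From (\ref{rules}), $\zeta^{2r}e_1=4^r(2r)!\,e_{2r+1}$ plus lower $e_m$. By (\ref{hat}), $e_m$ contributes a monomial of degree $m-1$. Thus $\zeta^{2k}e_1$ contributes a polynomial $Y_k$ of degree exactly $2k$, and by (\ref{vk}) $A_k^g$ has degree exactly $2k+1$. Put $\theta=4^{k-1}(\Delta)_{2k-1}/(2k-1)$. The identity
${\cal D}(\zeta^{2k}e_1)=4k\zeta^{2k-1}e_1'+4k(k-1)\zeta^{2k-2}e_1$ gives
\begin{equation}
A_k^b=\tfrac12Y_k+2k(k-1)\,\theta\,x^{2k-1}+\dots ,
\end{equation}
where the dots are lower powers. The coefficient $u_k$ enters through $\phi_k$ and through $\Omega_k$, in which it multiplies the highest derivative $-(-4y)^{k-1}\partial_y^{2k-1}/(2k-1)$. Hence
\begin{equation}
A_k^u=\frac{Y_k}{4k(k+\nu)}+\theta\,x^{2k-1}+\dots
\end{equation}
It follows that $2k(k+\nu)A_k^u-A_k^b=2k(\nu+1)\,\theta\,x^{2k-1}+\dots$ has degree exactly $2k-1$.

The three polynomials therefore span a space with a basis of degrees $2k+1$, $2k$ and $2k-1$. The last term of (\ref{linear}) is a rational function bounded as $x\to\infty$, so it cannot cancel any non-zero element of that space. By induction on $k$:

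\medskip
\noindent{\it Two models have the same $F_2$ through relative order $q^{-2N}$ if and only if they have the same $\Delta$, the same ${\cal Q}^2c_i^2$, and the same $u_k,b_k,g_k$ for all $k\le N$.}
\medskip

\noindent Since the $R_k$ are rational, agreement on any interval of $x$ is enough. If $U-M^2$, $B$ and $G$ are analytic, the power corrections for a single target determine them completely. This resembles the classical recovery of a potential from its spectral measure \cite{GL}, but here the hadron and photon equations are recovered together.

\bigskip
\noindent{\bf Elastic form factors}

Setting $n=i$ in (\ref{FF}) gives ${\cal F}_i=\kappa_\Delta c_i^2\,q^{2-2\Delta}\,[1+A_1(1)/q^2+\dots]$. In the notation of \cite{Review} the form factor is $F(q^2)={\cal Q}{\cal F}_i/2$. Eliminating $c_i$, we find at leading order
\begin{equation}
\frac{F_2(x,q^2)}{{\cal F}_i(q^2)}\simeq8\pi^3{\cal Q}^2(\Delta-1)\,x^{\Delta+1}(1-x)^{\Delta-2}.
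\label{DYW}
\end{equation}
The matching of inclusive and exclusive exponents, of Drell-Yan-West type \cite{DYW}, was discussed at strong coupling in \cite{PS}. Eq.~(\ref{DYW}) shows that the coefficient is also independent of the background and of the radial excitation of the target.

\bigskip
\noindent{\bf Less regular backgrounds}

Relevant deformations can produce odd or fractional powers of $z$. Replace (iii) by the requirement that $z^2U$, $zB'$ and $G$ be continuous and $O(z^\gamma)$ for some $0<\gamma\le1$. The argument with $N=1$ then goes through with $q^{-2}$ replaced by $q^{-\gamma}$. In (\ref{Volterra}) one uses $\int_0^zz'^{\,\gamma-1}\ln(z/z')\,dz'=z^\gamma/\gamma^2$. In the maximum principle one uses $|B'|/q\le Cq^{-\gamma}\zeta^{\gamma-1}$, and the fact that $\zeta^{\gamma-1}\beta'/\beta$ and $\zeta^{\gamma-1}e_1'/\beta$ are bounded. In (\ref{complete}) one sends first $q$ and then $Y$ to infinity. So the leading term $F_2^{(0)}$ and the relation (\ref{DYW}) hold whenever the background approaches AdS as a power.

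\subsection{DIS in the hard and soft wall models}

The hard wall has $U=B=G=0$, so $u_1=-M^2$ and
\begin{equation}
R_1=M^2x\Big\{\frac{\Delta-2}{1-x}-\frac{2\Delta}{\Delta-1}\big[(\Delta+1)x+\Delta-3\big]\Big\}.
\end{equation}
The same pure target mass correction holds in every model with $U(0)=b_1=g_1=0$.

The soft wall has $U=c^2z^2+2c$, $B=cz^2$ and $G=0$. Its ground state has $M^2=2c\Delta$ and $c_i^2=2c^{\Delta-1}/\Gamma(\Delta-1)$. Then $u_1=-2c(\Delta-1)$, $b_1=c$ and
\begin{equation}
R_1=2c(\Delta-1)\,x\Big[\frac{\Delta-2}{1-x}-2\Delta\Big].
\label{R1sw}
\end{equation}
This can be checked against the exact result of \cite{SW}, which with $\lambda=q^2/4c$ reads
\[
F_2=8\pi^3{\cal Q}^2(\Delta-1)\Gamma(\Delta)\,\frac{\lambda^3}{x}\,\frac{(\lambda y+1)_{\Delta-2}}{[(\lambda/x)_\Delta]^2}\,.
\]
Stirling's formula reproduces both $F_2^{(0)}$ and (\ref{R1sw}).

\subsection{DIS in the D3-D7 model}

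Let $\rho$ be the radial coordinate on the D7 brane, $L$ its distance from the D3 branes and $m_h=L/R^2$, where $R$ is the AdS radius. We set
\begin{equation}
\xi=\frac{L^2}{\rho^2+L^2}=\sin^2m_hz\,,\qquad a=\frac{q^2}{4m_h^2}\,,\qquad \mu_k=k(k+1).
\end{equation}
The scalar mesons \cite{D3D7,BBB} have $\Delta=\ell+3$ and $M_n^2=4m_h^2\,\mu_{n+\ell+1}$. Their profiles are $\xi^{1+\ell/2}(1-\xi)^{\ell/2}p_n(\xi)$, with measure $(1-\xi)\,d\xi/\xi$. The $p_n={}_2F_1(-n,n+2\ell+3;\ell+2;\xi)$ are Gegenbauer polynomials, with $p_n(1-\xi)=(-1)^np_n(\xi)$ and
\begin{equation}
{\cal N}_n=\int_0^1[\xi(1-\xi)]^{\ell+1}p_n^2\,d\xi=\frac{n!\,[(\ell+1)!]^2}{(2n+2\ell+3)\,(n+2\ell+2)!}\,.
\end{equation}
In our variables this means $c_n^2=2m_h^{2\ell+4}/{\cal N}_n$ and
\begin{equation}
U=\Big(\nu^2-\frac14\Big)\Big(\frac{4m_h^2}{\sin^22m_hz}-\frac1{z^2}\Big)-m_h^2 .
\end{equation}
The target is the ground state, so $u_1=-\frac43(\Delta-1)(2\Delta-3)m_h^2$ and $a/x_n=a+n(n+2\ell+3)$.

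For comparison with \cite{Review} we now replace the sum of delta functions by the level density $(dM_n^2/dn)^{-1}$. At $x=x_n$ this gives
\begin{equation}
F_2=8\pi^3{\cal Q}^2\,\frac ax\,\frac{(2\ell+3)!\,(n+2\ell+2)!}{n!\,[(\ell+1)!]^4}\,I_n^2\,,\qquad
I_n=\int_0^1[\xi(1-\xi)]^{\ell+1}p_n\,V\,d\xi .
\label{F2D7}
\end{equation}

\bigskip
\noindent{\bf Case A: the bulk current}

Here $V=e_1(2\sqrt{a\xi})$ \cite{BBB}. It satisfies (ii) with $e^B=\sin(2m_hz)/2m_hz$ and $G=-\sin^2m_hz$, so $b_1=-\frac23m_h^2$ and $g_1=-m_h^2$. The integral left open in \cite{BBB,Review} is ${\cal I}_{bulk}=(-1)^nI_n/(4\sqrt a)$.

By Euler's transformation, the polynomial $\Pi=[\xi(1-\xi)]^{\ell+1}p_n$ equals $\xi^{\ell+1}{}_2F_1(-n-\ell-1,n+\ell+2;\ell+2;\xi)$. This gives its derivatives at $\xi=0$, and parity gives $\Pi^{(r)}(1)=(-1)^{n+r}\Pi^{(r)}(0)$. Since $\partial_\xi e_{m+1}(2\sqrt{a\xi})=-(a/m)\,e_m(2\sqrt{a\xi})$, repeated integration by parts yields the finite sum
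\[
I_n=\sum_{r\ge0}\frac{(r+1)!}{a^{r+1}}\Big[\Pi^{(r)}(0)-\Pi^{(r)}(1)\,e_{r+2}(2\sqrt a)\Big].
\]
Explicitly,
\begin{equation}
I_n=\frac{(\ell+1)!}{a^{\ell+2}}\sum_{k=0}^{n+\ell+1}\frac{(\ell+2+k)!\,(n+\ell+1+k)!}{k!\,(n+\ell+1-k)!\;a^k}
\Big[(-1)^k+(-1)^{n+\ell}e_{\ell+3+k}(2\sqrt a)\Big].
\label{IA}
\end{equation}
For $n=\ell=0$ this is $2a^{-2}(1-6/a)$ up to exponentially small terms, in agreement with the value $A_1(1)=-24m_h^2$ given by (\ref{A1}).

\bigskip
\noindent{\bf Case B: the flavour current}

Now $V$ is the solution of $\xi(1-\xi)V_{\xi\xi}-2\xi V_\xi=aV$ that is regular at $\xi=1$ \cite{BBB}. It satisfies (ii) with $e^B=\sin(m_hz)/(m_hz\cos^3m_hz)$ and $G=0$, so $b_1=\frac43m_h^2$ and $g_1=0$. Hong, Yoon and Strassler studied form factors of both currents for other mesons of this model, some with the same radial profiles, and found that the flavour form factors are finite sums of poles \cite{HYS}. We use that property to write $I_n$ as a difference of two products.

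The operator ${\cal L}=-\xi(1-\xi)\partial_\xi^2-(2-4\xi)\partial_\xi+2$ is symmetric for the weight $\xi(1-\xi)$. Its eigenvalue on the orthogonal polynomial of degree $k$ is $\mu_{k+1}$. The photon equation reads $({\cal L}+a)(V/\xi)=0$, so Green's identity gives, for every polynomial $X$,
\begin{equation}
\int_0^1(1-\xi)\,V X\,d\xi=\big[({\cal L}+a)^{-1}X\big](0).
\label{Green}
\end{equation}
Take $X=[\xi(1-\xi)]^\ell p_n$ and call the result $t_n$. This $X$ has degree $n+2\ell$ and parity $(-1)^n$, and it is orthogonal to all polynomials of degree less than $n$. So $t_n$ is a sum of $\ell+1$ simple poles in $a$, coming from $k=n,n+2,\dots,n+2\ell$. On the other hand, ${\cal L}\xi^r=-r(r+1)\xi^{r-1}+O(\xi^r)$, so the large $a$ expansion of (\ref{Green}) starts with $\ell!\,(\ell+1)!/a^{\ell+1}$. The two facts force
\begin{equation}
t_n=\frac{\ell!\,(\ell+1)!}{\prod_{k=0}^\ell(a+\mu_{n+2k+1})}\,.
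\end{equation}

The integral $I_n$ contains one more factor of $\xi$. We remove it with the recurrence
\[
(2n+2\ell+3)(1-2\xi)\,p_n=(n+2\ell+3)\,p_{n+1}+n\,p_{n-1},
\]
and use $(n+2\ell+3)\mu_n+n\mu_{n+2\ell+2}=(2n+2\ell+3)\,n(n+2\ell+3)$. The result is
\begin{equation}
I_n=\frac{\ell!\,(\ell+1)!}2\left[\frac1{\prod_{k=0}^{\ell}(a+\mu_{n+2k+1})}-\frac{a/x_n}{\prod_{k=0}^{\ell+1}(a+\mu_{n+2k})}\right].
\label{IB}
\end{equation}
For $\ell=0$ this reduces to $I_n=2a/[(a+\mu_n)(a+\mu_{n+1})(a+\mu_{n+2})]$, and (\ref{F2D7}) becomes, with no further approximation,
\begin{equation}
F_2=\frac{192\pi^3{\cal Q}^2}{a^2}\;\frac{x^4\,(1-x+2x/a)}{(1+2x/a)^2\,\big[1+2x(1+2x)/a\big]^2}\,.
\label{l0}
\end{equation}
Its expansion agrees with (\ref{Rk}), where now $u_1=-8m_h^2$ and $A_1=-16m_h^2\,x(1+x)$.

\bigskip
\noindent{\bf Comparison of the two currents}

Inserting the explicit $c_n$ in (\ref{FF}), we find that in both cases, at fixed $0<x<1$, eq.~(\ref{F2D7}) behaves as
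\begin{equation}
F_2=8\pi^3{\cal Q}^2\,(\ell+2)^2\,\Gamma(2\ell+4)\Big(\frac{4m_h^2}{q^2}\Big)^{\ell+2}x^{\ell+4}(1-x)^{\ell+1}\big[1+O(q^{-2})\big].
\label{D7lead}
\end{equation}
The two currents thus give the same shape and the same normalization. This corrects the conclusion of \cite{BBB,Review}, drawn from a numerical evaluation, that the flavour current has a different $x$ dependence at large $q^2$. For the values plotted there, $\ell=0$ and $a=75^2$, the $x$ dependent denominator in (\ref{l0}) differs from one by less than $0.3\%$, and the curve peaks near $x=4/5$ as in the hard wall model. The analytic small $x$ estimate of those papers does agree with (\ref{D7lead}), and its numerical constant $1.27$ is identified as $4/\pi$.

The currents first differ at the next order:
\begin{equation}
R_1^{A}-R_1^{B}=8m_h^2\,\Delta\,x\Big[2-2(\Delta+1)x+\tfrac13(\Delta+1)(\Delta+2)x^2\Big].
\end{equation}
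In fact no choice of infrared scales makes two of the four models agree at this order. Only case A has $g_1\ne0$, and only the hard wall has $b_1=0$. The ratio $-u_1/b_1$ is $2(\Delta-1)$ for the soft wall and $(2\Delta-3)(\Delta-1)$ for case B, and these differ for $\Delta\ge3$.

\section{DIS when the hadron has spin one half}

Consider a minimally coupled bulk fermion of twist $\tau\ge2$ with no massless mode. Its chiral components obey
\begin{equation}
(\partial_z-W)\psi_n^+=-M_n\psi_n^-\,,\qquad(\partial_z+W)\psi_n^-=M_n\psi_n^+\,,\qquad
W=\frac{\tau-3/2}z+w_1z+\dots,
\label{Dirac}
\end{equation}
where we take $zW$ smooth in $z^2$ near the boundary, as in the deformed AdS model \cite{Deformed,CB}. The decoupled equations have potentials $W^2\pm W'$. Writing $\psi=z^{\Delta-3/2}f$ brings them to the form (i), with $\Delta=\tau$ for $\psi^+$ and $\Delta=\tau+1$ for $\psi^-$. For $\psi^+$ one finds $u_1=2(\tau-1)w_1-M^2$. The limit $z\to0$ of (\ref{Dirac}) gives $c_n^-=M_nc_n^+/(2\tau-2)$.

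Let ${\cal F}_n^\pm$ be the two overlaps (\ref{overlap}). For a polarization $\eta$ with $\eta\cdot q=0$, the vertex is $\eta_\mu\gamma^\mu$ times ${\cal F}_n^+$ or ${\cal F}_n^-$, according to the chirality. Its square, summed over final and averaged over initial spins, is
\[
\Sigma_n\big[2(\eta\cdot P)^2-\eta^2\,P\cdot(P+q)\big]-2\eta^2MM_n{\cal F}_n^+{\cal F}_n^-\,,\qquad
\Sigma_n=({\cal F}_n^+)^2+({\cal F}_n^-)^2 .
\]
Therefore
\begin{equation}
\begin{aligned}
F_2&=\frac{4\pi^3{\cal Q}^2}{x}\sum_n\Sigma_n\,\delta(y-y_n),\\
2F_1-F_2&=\frac{8\pi^3{\cal Q}^2}{q^2}\sum_n\big[M^2\Sigma_n-2MM_n{\cal F}_n^+{\cal F}_n^-\big]\,\delta(y-y_n).
\end{aligned}
\end{equation}
Both have expansions to all orders, by (\ref{FF}) and (\ref{rho}). Since $\kappa_{\tau+1}=4\tau(\tau-1)\kappa_\tau$, eq.~(\ref{FF}) gives, at fixed $x$ and up to the exponentially small remainders,
\begin{equation}
{\cal F}_n^-=\frac\tau{\tau-1}\,\frac{MM_n\,x_n}{q^2}\,{\cal F}_n^+\,\big[1+O(q^{-2})\big].
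\end{equation}
Using $M_n^2=M^2+q^2(1-x_n)/x_n$, and with $F_2^{(0)}$ and $R_1$ evaluated for $\psi^+$, we find
\begin{equation}
F_2\simeq\frac12F_2^{(0)}\Big\{1+\frac1{q^2}\Big[R_1+\frac{\tau^2M^2}{(\tau-1)^2}\,x(1-x)\Big]+O(q^{-4})\Big\},
\end{equation}
\begin{equation}
2F_1\simeq F_2\,\Big\{1+\frac{2xM^2}{q^2}\Big[1-\frac{2\tau}{\tau-1}(1-x)\Big]+O(q^{-4})\Big\}.
\label{CG}
\end{equation}

The leading relation $F_2=2F_1$ is due to \cite{PS}, and the same interference between chiralities gives the polarized structure function $g_2$ in the hard wall model \cite{GX}. Although $F_1$ and $F_2$ each depend on $w_1$, $b_1$ and $g_1$ at order $1/q^2$, these coefficients cancel in (\ref{CG}). That relation therefore tests minimal coupling independently of how confinement is modelled.

\end{document}
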